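# A short proof of the criterion for irreducibly represented groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekka and de la Harpe, extending a theorem of Gaschütz, determined which countable groups have a faithful irreducible unitary representation. We give a short proof of their theorem, with all five of its equivalent conditions. The representation is found by minimising one affine function on the set of normalised functions of positive type, and the algebraic part reduces to an elementary count. No measure theory, infinite tensor products or structure theory of group algebras are needed.

## 1. The Gaschütz criterion for countable groups

Following [BeHa–08], we call a group *irreducibly represented* when one of its irreducible unitary representations is faithful. Cyclic groups have this property, and the Klein four-group does not. For finite groups, criteria were found by Akizuki, by Weisner, and by Gaschütz [Gasch–54]; the history is told in [Szech–16, §2].

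The case of countable groups was settled by Bekka and de la Harpe. Their proof relies on direct integrals, infinite tensor products and modular representation theory. Later work, such as [CapHa–20], builds on their theorem and lemmas. Szechtman [Szech–16, §3] has a shorter treatment of the modular step, based on the structure of semisimple rings. The proof for finite groups in [CaJaT–26, §2] quotes that step from [BeHa–08]. We know of no earlier proof for countable groups that avoids direct integrals.

The aim of this note is to give one. Representations are always unitary and act on non-zero Hilbert spaces, and a *character* is a homomorphism to the circle group.

Let $\Gamma$ be a group. A representation of a normal subgroup of $\Gamma$ is *$\Gamma$-faithful* if its kernel contains no non-trivial normal subgroup of $\Gamma$. Equivalently, the kernels of its $\Gamma$-conjugates have trivial intersection. A *foot* of $\Gamma$ is a minimal non-trivial normal subgroup. Write $\mathcal A_\Gamma$ for the set of finite abelian feet and $\mathcal H_\Gamma$ for the set of finite non-abelian feet. These generate subgroups $MA(\Gamma)$ and $MH(\Gamma)$ respectively, and together they generate the *minisocle* $MS(\Gamma)$. We need only the following standard facts.

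**1. Proposition.** *Let $\Gamma$ be a group.*

*(i) $MA(\Gamma)$ is central in $MS(\Gamma)$, and is the direct sum of a subfamily $(A_i)_{i\in I}$ of $\mathcal A_\Gamma$.*

*(ii) Every $H\in\mathcal H_\Gamma$ has trivial centre, and $MS(\Gamma)=MA(\Gamma)\oplus\bigoplus_{H\in\mathcal H_\Gamma}H$.*

*(iii) If a non-trivial normal subgroup $N$ of $\Gamma$ contains no finite foot of $\Gamma$, then $N$ is infinite and $N\cap MS(\Gamma)=\{e\}$.*

Fix any family $(A_i)_{i\in I}$ as in (i). For finite sets $E\subset I$ and $F\subset\mathcal H_\Gamma$, put
$$
MA_E(\Gamma)=\bigoplus_{i\in E}A_i,\qquad MS_{E,F}(\Gamma)=MA_E(\Gamma)\oplus\bigoplus_{H\in F}H .
$$

**2. Theorem** (Bekka and de la Harpe). *For a countable group $\Gamma$, these five conditions are equivalent:*

*(i) $\Gamma$ has a faithful irreducible representation;*

*(ii) some character of $MA(\Gamma)$ is $\Gamma$-faithful;*

*(iii) some irreducible representation of $MS(\Gamma)$ is $\Gamma$-faithful;*

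*(iv) each of the groups $MA_E(\Gamma)$ is generated by one conjugacy class of $\Gamma$;*

*(v) each of the groups $MS_{E,F}(\Gamma)$ is generated by one conjugacy class of $\Gamma$.*

Condition (ii) is automatic when $MA(\Gamma)$ is trivial, which gives the following.

**3. Corollary.** *A countable group with $MA(\Gamma)=\{e\}$ is irreducibly represented. This applies whenever $MS(\Gamma)=\{e\}$, for instance if $\Gamma$ is torsion-free or if all its non-trivial conjugacy classes are infinite.*

Section 2 contains the proof of Proposition 1, and Section 3 that of Theorem 2. Section 4 compares the argument with the original one and records some by-products.

## 2. Proof of Proposition 1

Two distinct feet have trivial intersection, and therefore commute.

(i) It follows that an abelian foot commutes with every foot, so $MA(\Gamma)$ is central in $MS(\Gamma)$. By Zorn's lemma, there is a maximal subfamily of $\mathcal A_\Gamma$ whose sum is direct. This sum contains every $A\in\mathcal A_\Gamma$, since otherwise $A$ would meet it trivially and could be added to the family.

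(ii) The centre of $H$ is normal in $\Gamma$ and proper in $H$, hence trivial. The subgroup generated by the other finite feet centralises $H$, so it meets $H$ trivially. Thus the sum is direct.

(iii) The minisocle is a union of finite normal subgroups of $\Gamma$, namely the finite products of finite feet. If $N$ were finite, or met $MS(\Gamma)$ non-trivially, it would therefore contain a non-trivial finite normal subgroup of $\Gamma$. Such a subgroup of least order is a finite foot. $\square$

## 3. Proof of Theorem 2

The plan is
$$
\begin{array}{ll}
\text{(i)}\Rightarrow\text{(iii)}\Rightarrow\text{(ii)} & \text{(from Lemma 4),}\\
\text{(ii)}\Rightarrow\text{(iv)} & \text{(from Lemma 5),}\\
\text{(iv)}\Rightarrow\text{(i)} & \text{(from Lemmas 4 and 6),}\\
\text{(iv)}\Leftrightarrow\text{(v)} & \text{(directly).}
\end{array}
$$

For a group $G$, let $P$ be the set of functions $\varphi$ of positive type on $G$ with $\varphi(e)=1$. It is convex, and compact for pointwise convergence. Apart from Schur's lemma, we quote two textbook results.

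- *The GNS construction* [BeHaV–08, Theorems C.4.10 and C.5.2]. The elements of $P$ are the functions $\langle\pi(\cdot)\xi,\xi\rangle$, where $\pi$ is a representation and $\xi$ a unit vector. For an extreme point of $P$, one can take $\pi$ irreducible.
- *The Krein–Milman theorem.* A non-empty compact convex subset of a Hausdorff locally convex space has an extreme point.

Obtaining irreducible representations from these two results is the method of Gelfand and Raikov [GelRa–43]. We combine it with the argument behind Bauer's minimum principle [Bauer–58].

For a representation $\pi$ of $G$ and a non-empty finite set $X\subset G$, put
$$
\pi[X]=\frac1{|X|}\sum_{x\in X}\pi(x).
$$

**4. Lemma.** *Let $(X_j)_{j\in J}$ be a family of non-empty finite subsets of a group $G$. Suppose that, for each finite $K\subset J$, there are a representation $\pi$ of $G$ and a unit vector $\xi$ with*
$$
\sum_{j\in K}\|\pi[X_j]\xi\|^2\le\frac12 .
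$$
*Then $G$ has an irreducible representation whose kernel contains none of the sets $X_j$.*

*Proof.* For $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$ in $P$, set
$$
f_j(\varphi)=\frac1{|X_j|^2}\sum_{x,y\in X_j}\varphi(y^{-1}x)=\|\pi[X_j]\xi\|^2 .
$$
Each $f_j$ is continuous, affine and non-negative. Hence $f=\sum_j f_j:P\to[0,\infty]$, the supremum of the finite partial sums, is affine and lower semicontinuous. In particular it attains its minimum $m$. The closed sets $\{\sum_{j\in K}f_j\le 1/2\}$ are non-empty and shrink as $K$ grows. By compactness they have a common point, so $m\le1/2$.

The set $Q=\{f\le m\}$ is non-empty, compact and convex, and so has an extreme point $\psi$. Suppose that $\psi=t\varphi+(1-t)\varphi'$ with $\varphi,\varphi'\in P$ and $0<t<1$. Then $m=tf(\varphi)+(1-t)f(\varphi')$, which forces $\varphi,\varphi'\in Q$ and hence $\varphi=\varphi'=\psi$. Thus $\psi$ is extreme in $P$, and comes from an irreducible representation. If the kernel of this representation contained some $X_j$, we would have $1=f_j(\psi)\le m$, which is false. $\square$

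*Proof of (i) $\Rightarrow$ (iii).* Let $\pi$ be a faithful irreducible representation of $\Gamma$, and $M$ a finite foot. The $M$-fixed vectors form a proper closed $\Gamma$-invariant subspace, which must be zero. This subspace contains the range of $\pi[M]$, so $\pi[M]=0$.

Apply Lemma 4 to $G=MS(\Gamma)$ and the family of finite feet of $\Gamma$, using the restriction of $\pi$. We get an irreducible representation of $MS(\Gamma)$ whose kernel contains no finite foot of $\Gamma$. It is $\Gamma$-faithful by Proposition 1(iii). $\square$

*Proof of (iii) $\Rightarrow$ (ii).* Let $\sigma$ be as in (iii). By Schur's lemma, the central subgroup $MA(\Gamma)$ acts through a character. Its kernel lies in that of $\sigma$, so it is $\Gamma$-faithful. $\square$

Next we pass from characters to conjugacy classes. Counting arguments are classical in the finite case (see [Gasch–54] and [Zhmud–58]), and we claim no novelty for the equality below. Counting lifts of generators by means of complements is a technique of Gaschütz [Gasch–59].

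**5. Lemma.** *Let $V$ be a direct sum of finitely many finite abelian feet of $\Gamma$. The number $g(V)$ of elements whose $\Gamma$-conjugacy class generates $V$ is equal to the number $c(V)$ of $\Gamma$-faithful characters of $V$.*

*Proof.* Write $V$ additively, as a $\mathbf Z[\Gamma]$-module. Its submodules are the normal subgroups of $\Gamma$ inside it, and $g(V)$ counts its generators. Below, $\operatorname{Hom}$ refers to module homomorphisms.

We use induction on the number of summands, starting from $g(0)=c(0)=1$. Write $V=U\oplus W$, where $W$ is one of the simple summands and $U$ is the sum of the others.

*Generators.* If $u+w$ generates $V$, then $u$ generates $U$. Fix a generator $u$ of $U$. For $w\in W$, the submodule generated by $u+w$ projects onto $U$. Either it contains $W$ and equals $V$, or it meets $W$ trivially and is the graph of some $\alpha\in\operatorname{Hom}(U,W)$. Hence $u+w$ fails to generate exactly when $w=\alpha(u)$ for some $\alpha$. Since $\alpha(u)$ determines $\alpha$,
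$$
g(V)=g(U)\,\bigl(|W|-|\operatorname{Hom}(U,W)|\bigr).\tag{1}
$$

*Characters.* A character of $V$ has the form $u+w\mapsto\chi(u)\omega(w)$, and if it is $\Gamma$-faithful then so is $\chi$. Fix a $\Gamma$-faithful character $\chi$ of $U$. A non-zero submodule in the kernel of $\chi\omega$ meets $U$ trivially. It therefore projects isomorphically onto $W$, and is the graph of some $\beta\in\operatorname{Hom}(W,U)$. Hence $\chi\omega$ fails to be $\Gamma$-faithful exactly when $\overline\omega=\chi\circ\beta$ for some $\beta$. Moreover $\chi\circ\beta$ determines $\beta$: if $\chi\circ\beta=\chi\circ\beta'$, the image of $\beta-\beta'$ is a submodule in $\ker\chi$, and so is zero. Thus
$$
c(V)=c(U)\,\bigl(|W|-|\operatorname{Hom}(W,U)|\bigr).\tag{2}
$$

Let $k$ be the number of summands of $U$ isomorphic to $W$. By Schur's lemma, $\operatorname{Hom}(U,W)$ and $\operatorname{Hom}(W,U)$ both have $|\operatorname{Hom}(W,W)|^k$ elements. So (1) and (2) complete the induction. $\square$

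*Proof of (ii) $\Rightarrow$ (iv).* A $\Gamma$-faithful character of $MA(\Gamma)$ restricts to a $\Gamma$-faithful character of $MA_E(\Gamma)$. Now use Lemma 5. $\square$

Let $\lambda$ denote the left regular representation of $\Gamma$ on $\ell^2(\Gamma)$.

**6. Lemma.** *Assume (iv), and let $\mathcal M$ be a finite set of finite feet of $\Gamma$. There is a unit vector $\xi\in\ell^2(\Gamma)$, supported in $MS(\Gamma)$, such that $\lambda[M]\xi=0$ for all $M\in\mathcal M$.*

*Proof.* Choose a finite $E\subset I$ such that $MA_E(\Gamma)$ contains the abelian members of $\mathcal M$. Let $F$ be the set of non-abelian members, and put $S=MS_{E,F}(\Gamma)$. By (iv) and Lemma 5, $MA_E(\Gamma)$ has a $\Gamma$-faithful character $\chi$. For each $H\in F$, choose a non-zero function $\theta_H:H\to\mathbf C$ with sum zero. Define $\xi$ to be zero outside $S$, and on $S$ by
$$
\xi\Bigl(a\prod_{H\in F}h_H\Bigr)=\chi(a)\prod_{H\in F}\theta_H(h_H)\qquad(a\in MA_E(\Gamma),\ h_H\in H).
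$$
Then $\xi\ne0$, and we rescale it to have norm one.

For $M\in\mathcal M$, the value of $\lambda[M]\xi$ at $\gamma$ is the mean of $\xi$ over $M\gamma$. If $\gamma\notin S$, this coset misses $S$ and the mean is zero. If $\gamma\in S$ and $M\in F$, the mean has the factor $\sum_{x\in M}\theta_M(x)=0$. If $\gamma\in S$ and $M$ is abelian, it has the factor $\sum_{x\in M}\chi(x)$, which is zero because $\chi$ is non-trivial on $M$. $\square$

*Proof of (iv) $\Rightarrow$ (i).* Consider those normal closures of elements $\gamma\neq e$ which contain no finite foot. As $\Gamma$ is countable, they can be listed as $N_1,N_2,\dots$ (the list may be finite or empty). By Proposition 1(iii), each $N_n$ is infinite and meets $MS(\Gamma)$ trivially. Choose a subset $X_n\subset N_n$ with $2^{n+1}$ elements.

Every non-trivial normal subgroup of $\Gamma$ contains a finite foot or some $X_n$. It is therefore enough to check the hypothesis of Lemma 4 for $G=\Gamma$ and the family consisting of the finite feet and the sets $X_n$.

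Given a finite set $\mathcal M$ of finite feet, take $\xi$ as in Lemma 6. For each $n$, the vectors $\lambda(x)\xi$ with $x\in X_n$ are supported in distinct cosets of $MS(\Gamma)$, so they are orthonormal. Hence $\|\lambda[X_n]\xi\|^2=1/|X_n|$, and
$$
\sum_{M\in\mathcal M}\|\lambda[M]\xi\|^2+\sum_n\|\lambda[X_n]\xi\|^2\le 0+\sum_{n\ge1}2^{-n-1}=\frac12 .\qquad\square
$$

*Proof of (iv) $\Leftrightarrow$ (v).* Condition (iv) is the case $F=\emptyset$ of (v). For the converse we use the usual element (compare [CaJaT–26, §2]). Let $x$ have normal closure $MA_E(\Gamma)$, choose $h_H\ne e$ in each $H\in F$, and let $N\subset MS_{E,F}(\Gamma)$ be the normal closure in $\Gamma$ of $z=x\prod_{H\in F}h_H$.

Each $H\in F$ has trivial centre, so some $y\in H$ does not commute with $h_H$. Then $[z,y]=[h_H,y]$ is a non-trivial element of $N\cap H$, and $H\subset N$ by minimality. It follows that $x\in N$, and so $N=MS_{E,F}(\Gamma)$. $\square$

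This completes the proof of Theorem 2.

## 4. Remarks

### 4.a. Comparison with the original proof

The strategy of treating the minisocle first, and then the normal subgroups which miss it, is that of [BeHa–08]. The vector of Lemma 6 is a finitely supported substitute for their induced representation. The identity $\|\lambda[X_n]\xi\|^2=1/|X_n|$ is a quantitative form of Claim 2 in their Lemma 10.

What shortens the proof is that these averages need not vanish. It suffices that their squared norms have sum less than $1$, and this single inequality passes to an extreme point.

| Task | In [BeHa–08] | Here |
|---|---|---|
| Producing irreducible representations of $\Gamma$ and $MS(\Gamma)$ | Direct integrals, measurability and induction (Lemmas 8–10) | One minimisation (Lemma 4) |
| Non-abelian feet | Decomposition into simple groups and infinite tensor products (Lemmas 7, 12, 13) | A function with sum zero on each foot (Lemma 6) |
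| Characters versus conjugacy classes | Pontryagin duality, projective indecomposables and self-duality of modular group algebras (Lemma 14) | The recursions (1) and (2) |

Lemma 5 also does without the Artin–Wedderburn theorem, on which the argument of [Szech–16, §3] rests.

The original method gives additional information which is not part of Theorem 2 and is not recovered here: almost every irreducible component of a suitable induced representation is faithful.

### 4.b. The role of countability

Countability was used only to list the subgroups $N_n$. The same proof works for a group of any cardinality, provided it has a countable family of non-trivial normal subgroups such that each non-trivial normal subgroup contains a finite foot or a member of the family. Some hypothesis is necessary, as large torsion-free abelian groups show [BeHa–08, §5.a, Example VII].

### 4.c. Akizuki's criterion

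Let $V$ be as in Lemma 5. For each isomorphism type $W$ of simple summand, let $m_W$ be its multiplicity in $V$, let $q_W$ be the order of the division ring $\operatorname{Hom}(W,W)$, and let $d_W$ be the dimension of $W$ over that ring. Iterating (1) gives
$$
g(V)=c(V)=\prod_W\ \prod_{k=0}^{m_W-1}\bigl(q_W^{d_W}-q_W^{k}\bigr).
$$
This is non-zero exactly when $m_W\le d_W$ for all $W$. Condition (iv) thus becomes Akizuki's criterion, whose version for countable groups is in [CapHa–20, §1].
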